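# A short proof that higher order spreading models form a hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros, Kanellopoulos and Tyros proved that the spreading models indexed by a regular thin family depend only on the order of the family and increase with it. We prove this by choosing two sequences of integers, with each term large enough to meet finitely many conditions. The proof needs no Ramsey theorem, no induction on the order and no diagonalization. We also give short, self-contained proofs of the two companion theorems: higher order spreading models exist, and plegma preserving maps cannot raise the order.

## 1. Definitions and statements

We identify a subset of $\mathbb N=\{1,2,\dots\}$ with its increasing enumeration. Thus $M(i)$ is the $i$-th element of $M$, and $M(u)=\{M(i):i\in u\}$. We write $s^\frown n$ for $s\cup\{n\}$ when $n>\max s$, where $\max\varnothing=0$. A finite set $t$ is a *spread* of $s$ if $|t|=|s|$ and $t(i)\ge s(i)$ for all $i$.

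For a family $\mathcal F$ of finite sets, let $\mathcal F{\restriction}M=\{s\in\mathcal F:s\subseteq M\}$, and let $\widehat{\mathcal F}$ be the tree of initial segments of members of $\mathcal F$. The family is *regular thin* if no member is a proper initial segment of another, and $\widehat{\mathcal F}$ is compact in $2^{\mathbb N}$ and closed under subsets and spreads. Throughout, $\mathcal F$ and $\mathcal G$ are regular thin families other than $\varnothing$ and $\{\varnothing\}$.

By compactness, $\widehat{\mathcal F}$ has no infinite branch. It therefore carries the rank function
$$r_{\mathcal F}(s)=\sup\{r_{\mathcal F}(s^\frown n)+1:\ s^\frown n\in\widehat{\mathcal F}\}.$$
The nodes of rank $0$ are exactly the members of $\mathcal F$. The *order* of $\mathcal F$ is $o(\mathcal F)=r_{\mathcal F}(\varnothing)\ge1$. Any assertion about $r_{\mathcal F}(s)$ includes the assertion that $s\in\widehat{\mathcal F}$.

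A tuple $(s_1,\dots,s_k)$ of nonempty sets is *plegma* if
$$s_i(p)<s_j(q)\quad\text{whenever } p<q,\text{ or } p=q \text{ and } i<j,$$
provided both entries exist. Let $\mathrm{Plm}_k(\mathcal F)$ be the set of plegma $k$-tuples from $\mathcal F$. Being plegma is preserved by passing to a subtuple, by passing to nonempty initial segments, and by a strictly increasing relabelling of the integers. A map is *plegma preserving* if it sends plegma pairs, and hence all plegma tuples, to plegma ones.

Let $(x_s)_{s\in\mathcal F}$ be a family of vectors in a Banach space $X$. Let $(e_n)$ be the unit vector basis of $c_{00}$, equipped with a seminorm $\|\cdot\|_*$. For an infinite set $M$, we say that $(x_s)_{s\in\mathcal F\restriction M}$ *generates $(e_n)$ as an $\mathcal F$-spreading model* if, for some positive null sequence $(\delta_l)$,
$$\left|\,\Big\|\sum_{j=1}^k a_jx_{s_j}\Big\|-\Big\|\sum_{j=1}^k a_je_j\Big\|_*\right|\le\delta_l\tag{1}$$
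whenever $k\le l$, $a\in[-1,1]^k$, $(s_j)\in\mathrm{Plm}_k(\mathcal F{\restriction}M)$ and $\min s_1\ge M(l)$.

For $A\subseteq X$, let $\mathcal{SM}_{\mathcal F}(A)$ be the set of $\mathcal F$-spreading models generated by vectors in $A$. Let $\mathcal{SM}_\xi(A)$ be the union of these sets over all $\mathcal F$ of order $\xi$.

The main theorem of [1] is the following (Theorem 3.16 and §4.2 there).

**Theorem A (the hierarchy).** *Suppose $o(\mathcal F)\le o(\mathcal G)$.*

1. *For every infinite $M$ there are an infinite $N$ and a plegma preserving map $\varphi:\mathcal G{\restriction}N\to\mathcal F{\restriction}M$ such that $\min t\ge N(l)$ implies $\min\varphi(t)\ge M(l)$.*
2. *For every subset $A$ of a Banach space, $\mathcal{SM}_{\mathcal F}(A)\subseteq\mathcal{SM}_{\mathcal G}(A)$.*

*Consequently $\mathcal{SM}_\xi(A)=\mathcal{SM}_{\mathcal F}(A)$ for every $\mathcal F$ of order $\xi$, and $\mathcal{SM}_\zeta(A)\subseteq\mathcal{SM}_\xi(A)$ for $1\le\zeta\le\xi<\omega_1$.*

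Its companions are Theorems 4.5 and 3.18 of [1].

**Theorem B (existence).** *If $(x_s)_{s\in\mathcal F}$ is bounded, then every infinite $M$ has an infinite subset $L$ such that $(x_s)_{s\in\mathcal F\restriction L}$ generates an $\mathcal F$-spreading model.*

**Theorem C (the converse).** *Suppose $o(\mathcal F)<o(\mathcal G)$, let $M$ be infinite, and let $\varphi:\mathcal F{\restriction}M\to\mathcal G$ be any map. There is an infinite $L\subseteq M$ such that, for every plegma pair $(s_1,s_2)$ in $\mathcal F{\restriction}L$, neither $(\varphi(s_1),\varphi(s_2))$ nor $(\varphi(s_2),\varphi(s_1))$ is plegma.*

## 2. Previous proofs and what is new

Spreading models of order one are due to Brunel and Sucheston [3], and those of finite order were developed in [2]. Theorems A–C are due to Argyros, Kanellopoulos and Tyros [1]. The contribution of this paper is the proofs.

**Theorem A.** The proof in [1] first embeds $\widehat{\mathcal F}$ in $\widehat{\mathcal G}$ by transfinite induction, diagonalizing a decreasing sequence of infinite sets at each step (Proposition 2.4). It then shows that the order survives restriction. Finally it compares the maximal nodes using the theorems of Nash-Williams and Galvin–Prikry, treating equal and unequal orders separately (2.11–2.17).

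Two later treatments also use induction and diagonalization. Causey [5, Proposition 3.1(vii)] proves the embedding step. Calderón-García and García-Ferreira [4, Theorem 2.4 and Corollary 2.5] construct the map for uniform barriers with $\mathcal G$ spreading. Their barrier hypothesis removes the Ramsey step, but a regular thin family need not be a barrier.

These arguments all sort finite sets by their *first* element, which leaves an infinite subproblem for each integer. We sort them by their *last* element, which leaves finitely many conditions for each integer. We also choose the integers on both sides together, so that the maximal nodes are handled in the same step. The resulting Lemma 2 replaces the whole chain above. As in [1], the map $\varphi$ is then a relabelling followed by a truncation.

**Theorem B.** The proof in [1] codes plegma tuples by their unions, applies the Nash-Williams theorem repeatedly over finite nets, and diagonalizes. We keep the coding and use the compact space of seminorms, as in [4]. The classical device of iterated ultrafilter limits (compare [6, Chapter 7]) then gives all the estimates in one selection. The Ramsey theorem for plegma tuples comes out as a by-product.

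**Theorem C.** The proof in [1] computes distances in the plegma graph (Theorem 3.9), uses them to obtain $|\varphi(s)|\le|s|$ (Theorem 3.15), and then proves a coordinatewise lower bound for $\varphi$ (Lemma 3.17). We apply the shifting argument of that last lemma to infinite sets. The lower bound then implies the length bound, so plegma distances and normal maps are not needed.

No result from these papers is assumed below. The further properties of spreading models studied in [1, §§5–6] are not our subject.

## 3. Proof of Theorem A

The first lemma is a standard observation.

**Lemma 1.** *Let $s\in\widehat{\mathcal F}$.*

1. *If $t$ is a spread of $s$, then $r_{\mathcal F}(t)\ge r_{\mathcal F}(s)$.*
2. *If $\alpha<r_{\mathcal F}(s)$, then $r_{\mathcal F}(s^\frown n)\ge\alpha$ for all sufficiently large $n$.*

*Proof.* If $v$ lies above $s$, then $t\cup(v+\max t)$ is a spread of $s\cup v$. So the tree above $t$ contains a copy of the tree above $s$, which gives part 1. For part 2, the definition of rank gives one such $n$, and by part 1 every larger $n$ works. ∎

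**Lemma 2.** *Suppose $o(\mathcal F)\le o(\mathcal G)$ and $M$ is infinite. There are infinite sets $P\subseteq M$ and $N$ such that every finite $u\subseteq\mathbb N$ satisfies one of the following:*

- (a) *$P(u)$ has an initial segment in $\mathcal F$;*
- (b) *$0<r_{\mathcal F}(P(u))\le r_{\mathcal G}(N(u))$.*

*Proof.* The empty set satisfies (b). Suppose the first $k-1$ terms of $P$ and $N$ have been chosen so that every $u\subseteq\{1,\dots,k-1\}$ satisfies (a) or (b). If $u$ satisfies (a), so will $u\cup\{k\}$. Consider the finitely many $u$ satisfying (b).

By Lemma 1 with $\alpha=0$, choose $P(k)\in M$, above the previous terms, so that $P(u)^\frown P(k)\in\widehat{\mathcal F}$ for all these $u$. The rank $\alpha_u$ of this node satisfies
$$\alpha_u<r_{\mathcal F}(P(u))\le r_{\mathcal G}(N(u)).$$
By Lemma 1 again, choose $N(k)$, above the previous terms, so that $r_{\mathcal G}(N(u)^\frown N(k))\ge\alpha_u$ for all these $u$. Then $u\cup\{k\}$ satisfies (a) if $\alpha_u=0$, and (b) otherwise. ∎

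**Proof of Theorem A.** Take $P$ and $N$ from Lemma 2. If $t=N(u)\in\mathcal G$, then $r_{\mathcal G}(t)=0$, so $u$ satisfies (a). Let $\varphi(t)$ be the initial segment of $P(u)$ that lies in $\mathcal F$.

The map $\varphi$ is the increasing relabelling $N(i)\mapsto P(i)$ followed by a truncation, so it is plegma preserving. If $\min t\ge N(l)$, then $\min\varphi(t)\ge P(l)\ge M(l)$. This proves part 1.

For part 2, suppose that $(x_s)_{s\in\mathcal F\restriction M}$ lies in $A$ and generates $(e_n)$. Put $y_t=x_{\varphi(t)}$ for $t\in\mathcal G{\restriction}N$, and choose the other $y_t\in A$ arbitrarily. By part 1, each instance of (1) for $(y_t)$ and $N$ is an instance of (1) for $(x_s)$ and $M$. So $(y_t)_{t\in\mathcal G\restriction N}$ generates $(e_n)$, with the same $(\delta_l)$.

The last assertions follow, since regular thin families of every order exist. ∎

*Families of every order.* For completeness, here is a proof of that well-known fact. Given $1\le\xi<\omega_1$, write $[0,\xi)$ as an increasing union of finite sets $D_n$. Let $\mathcal R$ consist of the finite sets $s$ admitting ordinals $\alpha_1>\dots>\alpha_{|s|}$ with $\alpha_i\in D_{s(i)}$. This family is closed under subsets and spreads.

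Let $\rho(s)$ be the largest possible value of $\alpha_{|s|}$, with $\rho(\varnothing)=\xi$. Then $\rho$ strictly decreases along extensions. So $\mathcal R$ has no infinite branch and, being closed under subsets, is compact. If $\alpha<\rho(s)$, then $s^\frown n\in\mathcal R$ and $\rho(s^\frown n)\ge\alpha$ for all large $n$. Hence $\rho$ is the rank function of $\mathcal R$, and the maximal nodes of $\mathcal R$ form a regular thin family of order $\xi$.

## 4. Proof of Theorem B

Call an infinite set *full* if each of its infinite subsets has an initial segment in $\mathcal F$. Every infinite $M$ has a full subset, namely the set $P$ given by Lemma 2 with $\mathcal G=\mathcal F$. Indeed, by (b), an infinite subset of $P$ with no initial segment in $\mathcal F$ would be an infinite branch of $\widehat{\mathcal F}$.

**Dealing.** Fix a full set $M$ and $k\ge1$. Deal the elements of a set $u\subseteq M$, in increasing order, into $k$ initially empty hands. In each round, hands $1,\dots,k$ receive one element each in turn, except that a hand already belonging to $\mathcal F$ is skipped. If at some point all hands belong to $\mathcal F$, stop, call $u$ *$k$-complete*, and let $H_k(u)$ be the tuple of hands. We use three facts.

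- The tuple $H_k(u)$ is plegma, because each hand receives its $p$-th element in round $p$.
- Every $(s_j)\in\mathrm{Plm}_k(\mathcal F{\restriction}M)$ equals $H_k(\bigcup_j s_j)$. Indeed, the union lists the entries round by round, and by thinness hand $j$ is skipped exactly when it has received all of $s_j$.
- Every infinite subset of $M$ has a finite $k$-complete initial segment. Otherwise some hand would grow into an infinite set with no initial segment in $\mathcal F$.

In particular, $\mathrm{Plm}_k(\mathcal F{\restriction}L)$ is nonempty for every infinite $L$.

**Lemma 3.** *Let $M$ be infinite. For each $k$, let $c_k$ map $\mathrm{Plm}_k(\mathcal F{\restriction}M)$ into a compact metric space $(K_k,d_k)$. There are a full set $L\subseteq M$ and points $z_k\in K_k$ such that*
$$d_k\big(c_k(s_1,\dots,s_k),z_k\big)\le2^{-l}$$
*whenever $k\le l$, $(s_j)\in\mathrm{Plm}_k(\mathcal F{\restriction}L)$ and $\min s_1\ge L(l)$.*

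*Proof.* We may assume that $M$ is full. Fix a nonprincipal ultrafilter $\mathcal U$ on $M$. For finite $k$-complete $u\subseteq M$, put $f_k(u)=c_k(H_k(u))$. The remaining finite subsets of $M$ form a tree with no infinite branch, so we can define $f_k$ on them recursively by
$$f_k(u)=\lim_{n\to\mathcal U}f_k(u^\frown n).$$
This identity also holds for $k$-complete $u$, since then $H_k(u^\frown n)=H_k(u)$.

Choose $L(1)<L(2)<\cdots$ in $M$ so that
$$d_k\big(f_k(u^\frown L(m)),f_k(u)\big)\le2^{-m-1}$$
for all $k\le m$ and $u\subseteq\{L(1),\dots,L(m-1)\}$. This is possible because each of the finitely many conditions on $L(m)$ holds on a set in $\mathcal U$.

Put $z_k=f_k(\varnothing)$. Given $(s_j)$ as in the statement, build $u=\bigcup_js_j$ from $\varnothing$ by adding its elements in increasing order. The triangle inequality gives
$$d_k(f_k(u),z_k)\le\sum_{m\ge l}2^{-m-1}=2^{-l},$$
and $f_k(u)=c_k(s_1,\dots,s_k)$. ∎

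Taking one $K_k$ finite with the discrete metric, and passing to a tail of $L$, gives the Ramsey theorem [1, Theorem 3.5]:

> **(R)** Every finite colouring of $\mathrm{Plm}_k(\mathcal F{\restriction}M)$ is constant on $\mathrm{Plm}_k(\mathcal F{\restriction}L)$ for some full $L\subseteq M$.

**Proof of Theorem B.** Suppose $\|x_s\|\le C$ for all $s$. Let $K_k$ be the set of seminorms $p$ on $\mathbb R^k$ with $p(a)\le C\sum_j|a_j|$, under the uniform metric on $[-1,1]^k$. It is compact by the Arzelà–Ascoli theorem. Apply Lemma 3 to
$$c_k(s_1,\dots,s_k)(a)=\Big\|\sum_{j=1}^k a_jx_{s_j}\Big\|.$$
Every tail of $L$ contains a plegma $(k+1)$-tuple from $\mathcal F$, whose first $k$ members are again plegma. Hence $z_{k+1}(a,0)=z_k(a)$. So $\|\sum_{j\le k}a_je_j\|_*=z_k(a)$ defines a seminorm on $c_{00}$, and (1) holds on $L$ with $\delta_l=2^{-l}$. ∎

## 5. Proof of Theorem C

By Lemma 1,
$$\text{no member of }\mathcal G\text{ is a spread of a node of positive }\mathcal G\text{-rank.}\tag{2}$$
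In particular, a plegma pair $(t,t')$ in $\mathcal G$ has $|t|\le|t'|$, since otherwise $t'$ would be a spread of a proper initial segment of $t$.

By (R), there is a full $L\subseteq M$ such that the images of the plegma pairs in $\mathcal F{\restriction}L$ are all plegma, or all plegma in reverse order, or all plegma in neither order. We exclude the first two cases.

Call a set *spaced* if it contains no two consecutive integers. For an infinite spaced set $I$, put $\Phi(I)=\varphi(s)$, where $s$ is the initial segment of $L(I)$ in $\mathcal F$. The pair $(I,I+1)$ is plegma. In the reverse case, the integers $\min\Phi(I+j)$, $j=0,1,\dots$, would therefore decrease strictly, which is impossible.

Suppose now that $\varphi$ is plegma preserving on $\mathcal F{\restriction}L$. Then so is $\Phi$. We claim that
$$\Phi(I)(i)\ge I(i)\quad\text{for all infinite spaced } I \text{ and all } i\le|\Phi(I)|.\tag{3}$$
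We use induction on the integer $n=I(i)$. The case $n=1$ is trivial, so let $n>1$.

- If $i=1$, let $J=I-1$. Then $J$ is spaced and $(J,I)$ is plegma, so $\Phi(I)(1)>\Phi(J)(1)\ge J(1)=n-1$.
- If $i>1$, define $J(p)=I(p+1)-1$. Then $J$ is spaced and $(I,J)$ is plegma. So $|\Phi(J)|\ge|\Phi(I)|\ge i$, and $\Phi(I)(i)>\Phi(J)(i-1)\ge J(i-1)=n-1$.

This proves (3).

Next we find a finite spaced set $u$ with $L(u)\in\mathcal F$ and $r_{\mathcal G}(u)>0$. The inequality $r_{\mathcal F}(L(u))<r_{\mathcal G}(u)$ holds for $u=\varnothing$. If it holds for $u$ and $L(u)\notin\mathcal F$, then Lemma 1 gives
$$r_{\mathcal F}(L(u^\frown n))<r_{\mathcal F}(L(u))\le r_{\mathcal G}(u^\frown n)$$
for all large $n$. Append such an $n\ge\max u+2$ and repeat. Since $\widehat{\mathcal F}$ has no infinite branch, the process stops at a set $u$ as required.

Let $t=\varphi(L(u))\in\mathcal G$. Extend $u$ to an infinite spaced set $I$ with $I(|u|+1)>\max t$. Then $\Phi(I)=t$, so (3) forces $|t|\le|u|$. By (3) again, $t$ is a spread of an initial segment of $u$. That segment has $\mathcal G$-rank at least $r_{\mathcal G}(u)>0$, contradicting (2). ∎
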